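\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ab}{{\bar a}}

\begin{document}

\title{When Half-Duplex Relays Achieve the Full-Duplex Capacity of a Multihop Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the multihop ``virtual'' full-duplex relay channel of Hong and Caire. Each of its $K$ stages has two half-duplex relays, which transmit in turn and interfere with each other with gain $\gamma$. At signal-to-noise ratio $P$, we show that the capacity equals the ideal full-duplex rate $\log(1+P)$ for every $K$ if $\gamma\ge 1+1/P$, and that it is within $1.74$ bits of this rate for all $K$, $\gamma$ and $P$. We also show that no code attains the full-duplex rate if $K\ge2$ and $0<\gamma^2<P/(1+2P)$. When the interference is far above the noise and far below the signal, we obtain matching bounds on the loss: it tends to $\log\frac{1+\sqrt5}{2}$ bits for two stages, and to one bit as the number of stages grows. The upper bounds follow from an entropy power inequality that remains valid when the two relays of a stage interact.
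\end{abstract}

\section{Introduction}

A wireless backhaul may need many hops, and a relay that cannot transmit while it receives halves the rate of the whole chain. Successive relaying avoids this by placing two half-duplex relays at each stage, one listening while the other transmits. The price is that the transmitting relay interferes with the listening one. With a single stage, Dirty-Paper Coding (DPC) at the source removes this interference and achieves the rate $\log(1+P)$ of an ideal full-duplex relay \cite{Chang}. With more stages, a relay does not know the interference at the next hop, and DPC cannot simply be repeated.

Hong and Caire \cite[Theorem 2]{HC} derived the rates of Decode and Forward (DF), Amplify and Forward (AF), Quantize reMap and Forward (QMF), and Compute and Forward (CoF) for $K$ stages. At high SNR, QMF loses $\log(K+1)$ bits. CoF is nearly optimal for $\gamma=1$, but the power allocation that adapts it to a non-integer $\gamma$ has a loss linear in $K$. DF attains $\log(1+P)$ when $\gamma^2\ge1+P$. Later work combined DF, QMF and rate splitting \cite{HMHC}, and obtained logarithmic gaps for other layered networks \cite{Kolte}; see \cite{Muthu} for DF with two stages. Closest to our first scheme is the work of Sam \cite{Sam}, who applied generalized CoF to this network and obtained a gap independent of $K$ under assumptions on the gains. To our knowledge, no upper bound below $\log(1+P)$ was known. This left open the question raised in \cite{HC}: {\em do half-duplex relays reach the ideal full-duplex rate over several stages?}

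We show that the answer is yes for $\gamma\ge1+1/P$ and no for $0<\gamma^2<P/(1+2P)$. We also bound the loss by a universal constant, and find its limit under weak interference for $K=2$ and for $K\to\infty$. The upper bounds apply to all codes for successive relaying, with arbitrary source precoding, relay memory and decoding delay.

Our first scheme is CoF \cite{NG} with a lattice chain \cite{Nam} and scaled lattices \cite{ZG}. Its threshold $1+1/P$, and its rate just below the threshold, are those found by Philosof, Zamir, Erez and Khisti for the doubly dirty multiple access channel \cite[Theorems 3 and 4]{PZEK}. The other two schemes build on interference neutralization \cite{Mohajer,Cao} and on cancelling the lattice part of an interfering signal \cite{Song}. For the upper bounds we extend Courtade's strong entropy power inequality \cite{Courtade}, using a change of variables in the manner of Rioul \cite{Rioul}. The use of Talagrand's inequality to compare entropies follows Polyanskiy and Wu \cite{PW}.

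Section~\ref{sec:model} defines the model and Section~\ref{sec:main} states the results. Section~\ref{sec:ach} describes the coding schemes, and Section~\ref{sec:conv} proves the upper bounds. Section~\ref{sec:con} lists what remains open.

\section{System Model}\label{sec:model}

We use the symmetric $(K+1)$-hop network of \cite{HC}. Logarithms are to base 2. Transmission takes $N$ slots of $n$ channel uses, and $T=nN$. In slot $t$ the source sends $X_0[t]\in\CC^n$, and the transmitting relay of stage $k$ sends $X_k[t]$. The other relay of that stage and the destination receive
\begin{align}
Y_k[t]&=X_{k-1}[t]+\gamma X_k[t]+Z_k[t],\qquad k=1,\dots,K,\\
Y_{K+1}[t]&=X_K[t]+Z_{K+1}[t],
\end{align}
respectively. Here $\gamma\ge0$ and the noise samples are i.i.d.\ $\mathcal{CN}(0,1)$. The two relays swap roles after each slot, so $X_k[t]$ is a function of $Y_k[t-1],Y_k[t-3],\dots$

Symbols without a slot index denote entire sequences in $\CC^T$. The sequence $X_0$ is any function of a uniform message $W$, which the destination decodes from $Y_{K+1}$. The power constraint is $\EE\|X_k\|^2\le TP$ for each $k$, where $P>0$. Our schemes meet the stronger constraint $\|X_k[t]\|^2\le nP$. The capacity $C_K$ is the supremum of the rates achievable with vanishing error probability, with no restriction on $n$ and $N$. The {\em gap} is
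\[
g_K=\log(1+P)-C_K .
\]

\subsection{Upper Bound}

Let $D_k=X_k+Z_{k+1}$, so that $Y_k=D_{k-1}+\gamma X_k$. By induction on $t$, the block $X_k[t]$ is a function of the earlier blocks of $D_{k-1}$. This has two consequences. First, for every real $c$ the map $D_{k-1}\mapsto D_{k-1}+cX_k$ is a volume-preserving bijection, and hence preserves differential entropy. Second,
\begin{equation}\label{markov}
W\to X_0\to D_0\to X_1\to\cdots\to X_K\to D_K
\end{equation}
is a Markov chain, and $X_k$ is independent of $Z_{k+1}$. For a given code, let
\begin{equation}\label{R}
R=I(W;D_K)/T .
\end{equation}
By Fano's inequality, $C_K$ is at most the supremum of $R$ over all codes. In particular $g_K\ge0$, which is the successive upper bound of \cite{HC}.

\section{Capacity of the Multihop Virtual Full-Duplex Relay Channel}\label{sec:main}

\begin{theorem}\label{thm1}
If $\gamma\ge1+1/P$, then $C_K=\log(1+P)$ for every $K$. If $\gamma\ge1$, then $C_K\ge\log(1/2+P)$ for every $K$.
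\end{theorem}
\begin{IEEEproof} See Section~\ref{sub:cof}. \end{IEEEproof}

\begin{remark}
At an SNR of $20$ dB, DF attains the full-duplex rate for $\gamma\ge10.05$, whereas Theorem~\ref{thm1} needs only $\gamma\ge1.01$. \hfill$\lozenge$
\end{remark}

\begin{theorem}\label{thm2}
For all $K$, $\gamma$ and $P$, we have $g_K\le\log(10/3)<1.74$.
\end{theorem}
\begin{IEEEproof} See Section~\ref{sub:af}. \end{IEEEproof}

\begin{theorem}\label{thm3}
Let $K\ge2$. If $0<\gamma^2<P/(1+2P)$, then $C_K<\log(1+P)$. Moreover, $\liminf_{P\to\infty}g_K>0$ for every fixed $\gamma$ with $0<\gamma^2<1/2$.
\end{theorem}
\begin{IEEEproof} See Section~\ref{sub:strict}. \end{IEEEproof}

\begin{theorem}\label{thm4}
Let $K\ge2$ and $0<\gamma\le1$. Put $\xi=\gamma^{2/3}+1/(\gamma^2P)$ and $\varphi=(1+\sqrt5)/2$. There is an absolute constant $c$ such that
\begin{equation}
\max\Big\{1-\frac1K,\ \log\varphi\Big\}-c\xi\le g_K\le 1+c\xi,
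\qquad g_2\le\log\varphi+c\xi .
\end{equation}
\end{theorem}
\begin{IEEEproof} See Sections~\ref{sub:af}, \ref{sub:dpc} and~\ref{sub:weak}. \end{IEEEproof}

Theorems~\ref{thm2} and~\ref{thm4} immediately give:

\begin{corollary}\label{cor}
As $\gamma\to0$ and $\gamma^2P\to\infty$, we have $C_2=\log(P/\varphi)+o(1)$. If also $K\to\infty$, then $C_K=\log(P/2)+o(1)$. In particular,
\[
1\le\sup_{K,\gamma,P}g_K\le\log(10/3).
\]
\end{corollary}

\section{Proofs of the Achievable Rates}\label{sec:ach}

We index blocks by message, writing $x_{k,s}=X_k[s+k]$ and $y_{k,s}=Y_k[s+k-1]$. Then
\begin{equation}
y_{k,s}=x_{k-1,s}+\gamma x_{k,s-1}+z_{k,s},
\end{equation}
and $x_{k,s}$ may depend on $y_{k,s},y_{k,s-2},\dots$ Quantities with $s\le0$ are zero. The source sends $N-K$ messages, and we let $n\to\infty$ before $N\to\infty$. By the union bound, it suffices to analyze each decoding step in the run in which all earlier decisions are correct.

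The schemes use random dithers and Gaussian codebooks. If they are designed for a power slightly below $P$, each block has energy at most $nP$ with probability tending to one. We replace any other block by zero, and then fix a good realization of the dithers and codebooks. All rates below are continuous in $P$, so we omit this back-off.

We identify $\CC^n$ with $\mathbb{R}^{2n}$ and measure power per complex dimension. A {\em dither} of a lattice is a vector uniform over its Voronoi cell. We use the following result.

\begin{lemma}[Ordentlich and Erez {\cite[Theorems 2 and 3]{OE}}]\label{lem:OE}
Given finitely many positive numbers $v$, there are lattices $\Gamma(v)\subset\CC^n$ with the following properties as $n\to\infty$.
\begin{enumerate}
\item The power of a dither of $\Gamma(v)$ tends to $v$.
\item If $v'>v$, then $\Gamma(v')\subset\Gamma(v)$ and $\frac1n\log|\Gamma(v)/\Gamma(v')|\to\log(v'/v)$.
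\item Let $z$ be a fixed real linear combination of independent dithers and white Gaussian vectors, with limiting power $\eta$. For each $\eta'>\eta$ we have $\Pr(\|z\|^2\le n\eta')\to1$. If $\eta<v$, then $z$ lies in the Voronoi cell of $\Gamma(v)$ with probability tending to one.
\end{enumerate}
\end{lemma}

\subsection{Scaled CoF with Forward Substitution}\label{sub:cof}

\begin{lemma}\label{lem:cof}
For every $K$ and every real $b>0$,
\begin{equation}\label{cof}
C_K\ge\log\frac{\min\{1,b^2\}\,(1+P+\gamma^2P)}{1+b^2+(\gamma-b)^2P}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $\alpha$ minimize $(\alpha-1)^2P+(\alpha\gamma-b)^2P+\alpha^2$. The minimum is
\[
\eta=\frac{P\,(1+b^2+(\gamma-b)^2P)}{1+P+\gamma^2P},
\]
and dropping the middle term shows that $\eta\ge P/(1+P)$. We may assume that the right side of \eqref{cof} is positive, and choose $P>v_0>\dots>v_K>\eta/\min\{1,b^2\}$. Define
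\[
\Lambda_k=b^{-k}\Gamma(b^{2k}v_k),\qquad \Lambda'_k=b^{-k}\Gamma(b^{2k}P),\qquad \mathcal G_k=\Lambda_k/\Lambda'_k .
\]
The lattices $\Lambda_{k-1}$ and $b\Lambda_k$ are the same multiple of two members of the chain, so one contains the other. The finer one has limiting dither power $\min\{v_{k-1},b^2v_k\}>\eta$. For large $n$ the sizes $|\mathcal G_k|$ increase with $k$, and we fix injections $\iota_k:\mathcal G_{k-1}\to\mathcal G_k$.

{\bf Encoding:} To send $u_{k,s}\in\mathcal G_k$, transmitter $k$ takes a fresh dither $d_{k,s}$ of $\Lambda'_k$ and sends $x_{k,s}=[u_{k,s}+d_{k,s}]\bmod\Lambda'_k$. These blocks are themselves independent dithers of limiting power $P$. The point $\lambda_{k,s}=x_{k,s}-d_{k,s}\in\Lambda_k$ represents $u_{k,s}$ and is determined by $u_{k,s}$ and $d_{k,s}$. The source messages are the $u_{0,s}$.

{\bf Relaying:} The listening relay of stage $k$ forms
\[
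\alpha y_{k,s}-d_{k-1,s}-b\,d_{k,s-1}
=\lambda_{k-1,s}+b\lambda_{k,s-1}
+\big[(\alpha-1)x_{k-1,s}+(\alpha\gamma-b)x_{k,s-1}+\alpha z_{k,s}\big].
\]
The bracket has limiting power at most $\eta$, so the relay decodes $\lambda_{k-1,s}+b\lambda_{k,s-1}$ in the finer lattice. It applies the nearest-point quantizer $\mathcal Q$ of $\Lambda_{k-1}$, with ties broken so that $\mathcal Q$ commutes with translations by $\Lambda_{k-1}$. It then forwards
\begin{equation}\label{rec}
u_{k,s}=\iota_k\big([u_{k-1,s}+\mathcal Q(b\lambda_{k,s-1})]\bmod\Lambda'_{k-1}\big).
\end{equation}

{\bf Decoding at destination:} Scaling by $P/(1+P)$ leaves an effective noise of power $P/(1+P)<v_K$, so the destination decodes $u_{K,s}$. It knows all $u_{k,s-1}$ from the previous step, and solves \eqref{rec} for $u_{K-1,s},\dots,u_{0,s}$ in turn. The rate is $\log(P/v_0)$. Letting $v_0\downarrow\eta/\min\{1,b^2\}$ gives \eqref{cof}.
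\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm1}]
If $\gamma\ge1+1/P$, take $b=\gamma P/(1+P)\ge1$. The denominator in \eqref{cof} is then $(1+P+\gamma^2P)/(1+P)$, and the rate is $\log(1+P)$. If $1\le\gamma\le1+1/P$, take $b=1$ and use
\[
2(1+P+\gamma^2P)-(1+2P)\big(2+(\gamma-1)^2P\big)=P(\gamma-1)\big(\gamma+3-2P(\gamma-1)\big)\ge0 .
\]
\end{IEEEproof}

\subsection{Alternating AF and DF with Interference Neutralization}\label{sub:af}

For small $\gamma$, we let each odd stage pass its interference on, and let the interference of the next stage cancel it.

\begin{lemma}\label{lem:af}
Let $\Pi=1+\gamma^2+\gamma^4$. Then $g_K\le\log(\Pi(1+\Pi))$ for every $K$.
\end{lemma}
\begin{IEEEproof}
The claim is trivial if $P\le\Pi$. Otherwise, encode message $s$ by a codeword $c_s$ from an independent Gaussian codebook of power $P/\Pi-1$.

Let $k$ be odd, suppose that $x_{k-1,s}=c_s$ for all $s$, and put $e_s=c_s+z_{k,s}$. Stage $k$ sends $x_{k,s}=y_{k,s}$ for odd $s$, and $x_{k,s}=y_{k,s}-\gamma^2x_{k,s-2}$ for even $s$. The subtracted block is the relay's own previous transmission. By induction on $s$,
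\[
x_{k,s}=\begin{cases}e_s+\gamma e_{s-1}+\gamma^2e_{s-2},&s\text{ odd},\\ e_s+\gamma e_{s-1},&s\text{ even},\end{cases}
\]
which has power at most $P$.

Stage $k+1$ decodes $c_s$ and sends $-c_s$. Its interference $-\gamma c_{s-1}$ cancels the term $\gamma c_{s-1}$ in $x_{k,s}$. The listening relay has itself decoded $c_{s-2}$ and can subtract it. What remains is $c_s$ plus independent white Gaussian noise of variance at most $1+\Pi$. Decoding therefore succeeds at any rate below
\[
\log\Big(1+\frac{P/\Pi-1}{1+\Pi}\Big)=\log\frac{P+\Pi^2}{\Pi(1+\Pi)}\ge\log\frac{1+P}{\Pi(1+\Pi)} .
\]
The next two stages repeat the construction with $-c_s$. If $K$ is odd, the destination subtracts the earlier codewords itself and sees the same channel.
\end{IEEEproof}

Since $\Pi(1+\Pi)=2+O(\gamma^2)$ for $\gamma\le1$, this proves $g_K\le1+c\xi$ in Theorem~\ref{thm4}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm2}]
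If $\gamma\ge1$, Theorem~\ref{thm1} gives $g_K\le1$. If $\gamma^2\le0.3$, Lemma~\ref{lem:af} gives $2^{g_K}\le1.39\cdot2.39<10/3$. Suppose that $0.3<\gamma^2<1$, and let $b^*=\gamma+1/(\gamma P)$. If $b^*\le1$, then \eqref{cof} with $b=b^*$ reads $C_K\ge\log(1+\gamma^2P)$, so $2^{g_K}\le\gamma^{-2}<10/3$. Otherwise $(1-\gamma)P<1/\gamma$, and $b=1$ gives $2^{g_K}\le2+(1-\gamma)^2P<1+1/\gamma<3$.
\end{IEEEproof}

\subsection{DPC with Rate Splitting for Two Stages}\label{sub:dpc}

\begin{lemma}\label{lem:dpc}
Let $q=1/\varphi=\varphi-1$. If $\gamma^2<1-q$ and $\gamma^2P>\varphi$, then $C_2\ge\log\big(q(P-q/\gamma^2)\big)$.
\end{lemma}
\begin{IEEEproof}
Fix $\varphi<v<P$ and put $v'=\gamma^2P-q>1$. We represent message $s$ in two ways. The first is an element $t_s\in\Gamma(v)/\Gamma(P)$. The second is a pair $(u_s,p_s)$, where $u_s\in\Gamma(1)/\Gamma(v')$ and $p_s$ is a Gaussian codeword of power $q/\gamma^2$. With dithers $d_s$ of $\Gamma(v')$ and $d'_s$ of $\Gamma(P)$, set
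\[
r_s=[u_s+d_s]\bmod\Gamma(v'),\qquad
x_{2,s}=r_s/\gamma+p_s,\qquad
x_{1,s}=[t_s-r_{s-1}+d'_s]\bmod\Gamma(P).
\]
Both transmitted blocks have limiting power $P$.
\begin{itemize}
\item Since $r_{s-1}-d_{s-1}\in\Gamma(1)$, the block $x_{1,s}$ is determined by the dithers and an element of $\Gamma(1)/\Gamma(P)$, which has rate $\log P$. The source knows this element and the interference $\gamma x_{1,s-1}$. It delivers the element to stage 1 by dithered DPC, which achieves every rate below $\log(1+P)$ against any interference sequence known to the encoder \cite{ESZ}.
\item Stage 2 sees $y_{2,s}-d'_s\equiv t_s+\gamma p_{s-1}+z_{2,s}$ modulo $\Gamma(P)$. The noise has power $1+q<v$, so it decodes $t_s$ and can form $x_{2,s}$.
\item The destination multiplies its observation by $\gamma$ and sees $r_s$ in noise of power $q+\gamma^2<1$. It decodes $u_s$, removes $r_s$, and decodes $p_s$ at any rate below $\log(1+q/\gamma^2)$.
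\end{itemize}
Letting $v\downarrow\varphi$ yields the rate $\min\{\log(qP),\ \log(v'(1+q/\gamma^2))\}$, which is at least the one claimed.
\end{IEEEproof}

This proves $g_2\le\log\varphi+c\xi$ under the hypotheses of the lemma. When they fail, $\xi$ exceeds a positive absolute constant, and Theorem~\ref{thm2} gives the same bound.

\section{Proofs of the Upper Bounds}\label{sec:conv}

A relay cannot remove its noise and still retain all of a weak interfering signal. To make this precise we must allow for the fact that the two relays hear each other, so that the interference depends on past noise. The following inequality permits this. We write $\phi_\tau$ for the density of white complex Gaussian noise of variance $\tau$, and $H_2$ for the binary entropy function.

\begin{lemma}\label{lem:epi}
Let $S,F\in\CC^m$ have finite second moments, and let $h(S,F|Q)$ be finite. Suppose that, given $Q$, their joint density is $u(s)w(f)\phi_\tau(f-s)$. Here $u$ and $w$ may depend on $Q$, both are positive and bounded, and $u$ is continuous. Then, for $0<\mu<1$,
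\begin{equation}\label{epi}
\mu I(S;F|Q)\ge mH_2(\mu)+(1-\mu)\big[h(S|F,Q)+h(F|S,Q)-2m\log(\pi e\tau)\big].
\end{equation}
\end{lemma}
\begin{IEEEproof} See the Appendix. \end{IEEEproof}

When $F$ is $S$ plus independent noise and $Q$ is generated from $F$, this is Courtade's inequality \cite{Courtade}.

{\em In the rest of this section we subtract $m\log(\pi e)$ from the differential entropy of a vector in $\CC^m$, and divide all entropies and mutual informations by $T$.} Thus, if two vectors have total dimension $T$ and total mean energy at most $Tp$, their entropies sum to at most $\log p$.

\subsection{An Inequality for One Stage}

Fix a code, with $R$ as in \eqref{R}, and put
\[
g=\log(1+P)-R,\qquad h_k=h(D_k),\qquad P_Y=\max_{1\le k\le K}\EE\|Y_k\|^2/T .
\]
By \eqref{markov}, $R\le h_k\le\log(1+P)$. Fix a stage $k\ge2$ and write
\[
X=X_{k-1},\quad V=X_k,\quad Y=Y_k,\quad Z=Z_k,\quad D=D_k,\quad F=Y-X=\gamma V+Z .
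\]
Section~\ref{sec:model} gives
\begin{equation}\label{basic}
h(F|X)=0,\qquad I(X;D)\ge R,\qquad h(D|X)\le h_k-R\le g .
\end{equation}
A superscript $a\in\{0,1\}$ restricts a sequence to the slots of parity $a$, and $\ab=1-a$. One relay observes $Y^a$ and sends $V^\ab$. Hence $A^a=(X^a,F^a)$ determines $V^\ab$.

Let $J=I(A^0;A^1)$. By the chain rule,
\[
J=I(X^0;X^1)+h(F^0|X^0)+h(F^1|X^1)-h(F|X).
\]
Since $k\ge2$, the two parts of $X$ are sent by different relays. Therefore $I(X^0;X^1)\le I(Y_{k-1}^0;Y_{k-1}^1)\le\log P_Y-h_{k-2}$. Also, $F$ has power at most $1+\gamma^2P$, because $V[t]$ is independent of $Z[t]$. Thus
\begin{equation}\label{J}
J\le\log P_Y+\log(1+\gamma^2P)-h_{k-2}.
\end{equation}
For any $U$ for which the entropies are finite, $I(A^0;A^1|U)\ge0$ can be written as
\begin{equation}\label{sub}
h(U|A^0)+h(U|A^1)\ge h(U)+h(U|X,F)-J .
\end{equation}

Next we split the noise. Let $\theta,\tau>0$ with $\theta+\tau=1$. The symbols $B,B'$ denote white Gaussian vectors of unit variance, independent of each other and of all network variables. Put
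\begin{equation}\label{S}
Z'=\theta Z+\sqrt{\theta\tau}\,B,\qquad S=\gamma V+Z' .
\end{equation}
Then $Z'$ and $F-S=Z-Z'$ are independent and white, with variances $\theta$ and $\tau$. Also $h(S|X,F)=\log(\theta\tau)$. Multiplying conditional densities slot by slot shows that, given $X=x$, the density of $(S,F)$ is
\begin{equation}\label{prod}
\prod_{a=0,1}\phi_\tau(f^a-s^a)\,\phi_\theta\big(s^\ab-\gamma V^\ab(x^a+f^a)\big).
\end{equation}

Let $Q^a$ consist of $X^a$, $S^\ab$ and, possibly, observations of $V^0$ and $V^1$ in fresh independent Gaussian noises. Integrate \eqref{prod} over $f^\ab$ and over the law of $X^\ab$ given $X^a$. The result shows that $(S^a,F^a)$ given $Q^a$ has the form required by Lemma~\ref{lem:epi}, with $u$ a Gaussian mixture. An observation of $V^\ab$ changes only $w$, and an observation of $V^a$ changes only the mixing measure of $u$. Define
\[
E_1=\sum_a h(F^a|Q^a),\qquad E_2=\sum_a h(F^a|S^a,Q^a),\qquad E_3=\sum_a h(S^a|F^a,Q^a).
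\]
Each term is bounded above by a second moment bound. The lower bounds on $E_2$ and $E_3$ derived below therefore show that all the entropies are finite. Adding \eqref{epi} for $a=0,1$ gives
\[
H_2(\mu)+\mu(E_2-E_1)+(1-\mu)(E_2+E_3-2\log\tau)\le0 .
\]
Maximizing over $\mu$, we obtain
\begin{equation}\label{stage}
2^{E_2-E_1}+\tau^{-2}\,2^{E_2+E_3}\le1 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm3}}\label{sub:strict}

Take $\theta=\gamma^2$ and $Q^a=(X^a,S^\ab)$. Since $Y^a$ determines $V^\ab$, and $S-\gamma V$ has variance $\theta$, we have
\begin{align*}
E_1&\le\sum_a\big[h(Y^a)+h(S^\ab|Y^a)-h(S^\ab)\big]\le\log(\theta P_Y)-h(S),\\
E_2&\ge h(F|X,S)=\log(\theta\tau)-h(S|X),\\
E_3&=\sum_a\big[h(S|A^a)-h(S^\ab|A^a)\big]\ge h(S)+\log\tau-J .
\end{align*}
The second line uses \eqref{basic} and the third uses \eqref{sub}. With \eqref{J} and $h_{k-2}\ge R$, inequality \eqref{stage} yields
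\begin{equation}\label{key}
2^{I(X;S)}\Big(1-\gamma^2+\frac{\gamma^2\,2^R}{1+\gamma^2P}\Big)\le P_Y .
\end{equation}
It remains to estimate $P_Y$ and $I(X;S)$ when $g$ is small.

{\bf Received power:} For any stage $j$, let $r=\mathrm{Re}\,\EE\langle D_{j-1},X_j\rangle/T$. The vector $D_{j-1}-(r/P)X_j$ has entropy $h_{j-1}\ge R$ and power at most $1+P-r^2/P$. Hence $r^2\le P(1+P-2^R)$, and
\begin{equation}\label{PY}
P_Y\le1+P+\gamma^2P+2\gamma(1+P)\sqrt{1-2^{-g}} .
\end{equation}

{\bf A continuity bound:} Suppose that $\EE\|U-U'\|^2\le Td^2$ and that $(X,U,U')$ is independent of $B$. For $t>0$, observing $U'$ and $U-U'$ through separate noises of variances $\tau$ and $t$ gives
\[
I(U;U+\sqrt{\tau+t}\,B)\le I(U';U'+\sqrt\tau B)+\log(1+d^2/t).
\]
Adding noise increases entropy, so
\[
h(U+\sqrt\tau B)\le h(U'+\sqrt\tau B)+\log(1+t/\tau)+\log(1+d^2/t).
\]
The same holds given $X$, and with $U$ and $U'$ exchanged. Taking $t=d\sqrt\tau$ gives
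\begin{equation}\label{cont}
\big|I(X;U+\sqrt\tau B)-I(X;U'+\sqrt\tau B)\big|\le4\log(1+d/\sqrt\tau).
\end{equation}

{\bf Comparing $S$ with $D$:} By \eqref{basic}, $I(V;D|X)=I(Z;X,D)=h(D|X)\le g$. In nats, the mutual information of a complex Gaussian channel is the integral over SNR of its minimum mean-square error \cite{GSV}, and this error is nonincreasing. So $\hat V=\EE[V|X,D]$ satisfies $\EE\|V-\hat V\|^2\le Tg$.

Talagrand's inequality \cite{Tal} bounds the squared quadratic Wasserstein distance of a law from $\mathcal{CN}(0,\mathbf I)$ by its relative entropy in nats. Apply it to $Z$ given $(X,D)$. We obtain $Z^\circ\sim\mathcal{CN}(0,\mathbf I)$, independent of $(X,D)$, with $\EE\|Z-Z^\circ\|^2\le Tg$. We construct it independently of $B$ and $B'$.

Now $S/\gamma=V+\gamma Z+\sqrt\tau B$. Use \eqref{cont} to replace $V+\gamma Z$ by $\hat V+\gamma Z^\circ$. Jointly with $X$, the latter has the law of $\hat V+\gamma B'$. Use \eqref{cont} again to replace $\hat V$ by $V$. Since $(X,V+\gamma B'+\sqrt\tau B)$ has the law of $(X,D)$, we get
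\begin{equation}\label{IS}
I(X;S)\ge R-8\log\big(1+2\sqrt{g/\tau}\big).
\end{equation}

Suppose that $g\to0$ along a sequence of codes. Then \eqref{key}, \eqref{PY} and \eqref{IS} give
\[
1-\gamma^2+\frac{\gamma^2(1+P)}{1+\gamma^2P}\le1+\frac{\gamma^2P}{1+P}+o(1),
\]
where the $o(1)$ term is uniform in $P$. For fixed $P$ and $\gamma>0$, the limit of this inequality is equivalent to $\gamma^2\ge P/(1+2P)$. If $P\to\infty$ along the sequence, it gives $\gamma^2\ge1/2$. This proves both claims.

\subsection{Proof of the Lower Bounds on the Gap in Theorem~\ref{thm4}}\label{sub:weak}

Put $\epsilon=\gamma^{2/3}$, $\sigma=1/\epsilon$, $\tau=1/(1+\epsilon)$ and $\theta=\epsilon\tau$. All constants in $O(\epsilon)$ terms are absolute. Then \eqref{S} becomes
\[
S=\tau\gamma U+\theta F,\qquad U=V+\sigma B .
\]
Let $L=\log(P+\gamma^{-2})$ and $\tilde h_j=h(X_j+\sigma B)$. Since $1\le\sigma^2\le\gamma^{-2}$,
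\begin{equation}\label{order}
R\le h_j\le\tilde h_j\le L .
\end{equation}
Form $\tilde V$ by adding fresh white Gaussian noise to $D$, so that $\tilde V-V$ has variance $\epsilon^{-4}$. We take
\[
Q^a=(X^a,S^\ab,D^\ab,\tilde V^a).
\]

{\bf Bound on $E_1$:} Let $\tilde X=X+\sigma B'$. Let $M^a$ be the sequence that equals $\tilde V$ in the slots of parity $a$ and $D$ in the others. Then
\[
h(F^a|Q^a)\le h(Y^a|\tilde X^a,M^a)=h(Y^a,M^a|\tilde X^a)-h(M^a|\tilde X^a).
\]
Expand the last two entropies slot by slot, placing $M^a[t]$ before $Y[t]$.
\begin{itemize}
\item In a slot of parity $a$, the two terms for $\tilde V[t]$ have a nonpositive difference, since the first has more conditioning. The term for $Y[t]$ is at most the entropy of $Y[t]-\tilde X[t]-\gamma\tilde V[t]$, which has variance $1+\sigma^2+1/\epsilon$.
\item In a slot of parity $\ab$, the past of $Y^a$ determines $V[t]$, so the first term for $D[t]$ is zero. The second is at least $h(D[t]\,|\,D[1],\dots,D[t-1],\tilde X)$, because the past of $M^a$ is a noisy copy of the past of $D$.
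\end{itemize}
Summing over $t$ and $a$ gives $E_1\le\log(1+\sigma^2+1/\epsilon)-h(D|\tilde X)$. Moreover, $I(D;\tilde X)\le I(X;\tilde X)=\tilde h_{k-1}-\log\sigma^2$. Hence
\begin{equation}\label{E1}
E_1\le\tilde h_{k-1}-h_k+O(\epsilon).
\end{equation}

{\bf Bound on $E_2$:} We have $h(F,S,D|X)=\log(\theta\tau)$, and $S-\gamma D$ has variance $\theta+\gamma^2$. By \eqref{basic},
\begin{equation}\label{E2}
E_2\ge h(F|X,S,D)\ge\log\frac{\theta\tau}{\theta+\gamma^2}-h(D|X)\ge R-h_k-O(\epsilon).
\end{equation}

{\bf Bound on $E_3$:} Given $F^a$, the vector $S^a$ is a translate of $\tau\gamma U^a$. Thus
\[
E_3=\log(\tau^2\gamma^2)+\sum_a h(U^a|A^a)-\sum_a I(U^a;S^\ab,D^\ab,\tilde V^a|A^a).
\]
Since $A^a$ determines $V^\ab$, the first sum equals $\sum_a h(U|A^a)-\log\sigma^2$. By \eqref{sub}, this is at least $\tilde h_k-J$. For the second sum, subtract $\gamma V^\ab$, $V^\ab$ and $F^a/\gamma$ from the three observations to get
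\[
\sum_a h(S^\ab,D^\ab,\tilde V^a|A^a)\le\log\theta+\log(\epsilon^{-4}+\gamma^{-2}).
\]
Given $(X,F,U^a)$ in place of $A^a$, the same sum of entropies equals $\log(\theta\tau\epsilon^{-4})$. The mutual informations therefore sum to at most $2\log(1+\epsilon)$. Using \eqref{J} and $P_Y\le(1+\gamma)^2(1+P)$, we obtain
\begin{equation}\label{E3}
E_3\ge\tilde h_k+h_{k-2}-2L-O(\epsilon).
\end{equation}

{\bf Combining the stages:} Let $\delta=L-R$. Substituting \eqref{E1}--\eqref{E3} in \eqref{stage} gives
\begin{equation}\label{two}
2^{L-\tilde h_{k-1}}+2^{\tilde h_k-h_k+h_{k-2}-L}\le2^{\delta+O(\epsilon)},\qquad k=2,\dots,K .
\end{equation}
By \eqref{order}, the left side is at least $1+2^{-\delta}$. Since $1+1/\varphi=\varphi$, this forces $\delta\ge\log\varphi-O(\epsilon)$.

The arithmetic--geometric mean inequality turns \eqref{two} into
\[
2+(\tilde h_k-\tilde h_{k-1})+(h_{k-2}-h_k)\le2\delta+O(\epsilon).
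\]
Summed over $k=2,\dots,K$, the terms in parentheses telescope to
\[
(\tilde h_K-h_K)+(h_0-\tilde h_1)+(h_1-h_{K-1}),
\]
which is at least $-2\delta$ by \eqref{order}. Hence $\delta\ge1-1/K-O(\epsilon)$. Finally, $g\ge\delta-\log(1+1/(\gamma^2P))$. The code was arbitrary, so the proof of Theorem~\ref{thm4} is complete.

\section{Concluding Remarks}\label{sec:con}

Half-duplex relays attain the full-duplex capacity over any number of hops once the inter-relay gain exceeds the direct gain by the factor $1+1/P$. Weak inter-relay interference, on the other hand, causes a loss that no code for successive relaying avoids. For a backhaul in which the two relays of a stage cannot be isolated down to the noise floor, it can therefore be better to strengthen their coupling than to weaken it.

Two questions remain open. We do not know whether $C_K=\log(1+P)$ for $K\ge2$ when
\[
\frac{P}{1+2P}\le\gamma^2<\min\Big\{\Big(1+\frac1P\Big)^2,\ 1+P\Big\}.
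\]
We also do not know where the largest gap lies in the interval given by Corollary~\ref{cor}.

\appendix[Proof of Lemma~\ref{lem:epi}]

Entropies here are not normalized. Let $\psi$ and $\Psi$ be the real standard normal density and distribution function, and let $h_*=\frac12\log(2\pi e)$.

{\bf A covariance bound:} Let a real variable $F$ have a positive density $p$, distribution function $\Phi$, finite variance and finite entropy. Put $\kappa(f)=\mathrm{Cov}(F,1\{F>f\})>0$. We claim that
\begin{equation}\label{cov}
\EE\log\kappa(F)\ge h(F)-2h_* .
\end{equation}
Let $\rho=p\circ\Phi^{-1}$ and $\rho_*=\psi\circ\Psi^{-1}$ on $(0,1)$. Hoeffding's covariance identity, followed by a change of variables, gives
\[
\kappa(\Phi^{-1}(r))=\int_0^1\frac{\min\{r,r'\}-rr'}{\rho(r')}\,dr' .
\]
For a standard normal variable, $\kappa=\psi$. Hence the symmetric nonnegative kernel
\[
\omega(r,r')=\frac{\min\{r,r'\}-rr'}{\rho_*(r)\rho_*(r')}
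\]
integrates to one in each argument. By Jensen's inequality,
\[
\log\frac{\kappa(\Phi^{-1}(r))}{\rho_*(r)}\ge\int_0^1\omega(r,r')\log\frac{\rho_*(r')}{\rho(r')}\,dr' .
\]
Integrating over $r$, and using $\int\log\rho_*=-h_*$ and $\int\log\rho=-h(F)$, proves \eqref{cov}.

{\bf One real dimension:} Let $(S,F)$ have density $u(s)w(f)e^{-(f-s)^2/\tau}$, with $u,w$ as in the lemma and with finite second moments and entropy. The density $p_S$ of $S$ is positive and continuous. Given $S=s$, the density of $F$ is proportional to $w(f)e^{-f^2/\tau}e^{2sf/\tau}$. Its distribution function therefore satisfies
\[
-\partial_s\Phi(f|s)=\frac2\tau\,\kappa_s(f),\qquad \kappa_s(f)=\mathrm{Cov}(F,1\{F>f\}\,|\,S=s).
\]
Let $\Phi_S$ be the distribution function of $S$. The variables $G_1=\Psi^{-1}(\Phi_S(S))$ and $G_2=\Psi^{-1}(\Phi(F|S))$ are independent standard normals. So $G=\sqrt\mu\,G_1-\sqrt{1-\mu}\,G_2$ is standard normal. For fixed $F$, it is a continuously differentiable function of $S$ with positive derivative
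\[
\partial_sG=\sqrt\mu\,\frac{p_S(S)}{\psi(G_1)}+\sqrt{1-\mu}\,\frac{2\kappa_S(F)}{\tau\psi(G_2)} .
\]
Concavity of the logarithm gives $\log(\sqrt\mu\,x+\sqrt{1-\mu}\,y)\ge\mu\log x+(1-\mu)\log y+\frac12H_2(\mu)$. Together with \eqref{cov} for each $s$, this yields
\begin{align*}
h_*\ge h(G|F)&=h(S|F)+\EE\log\partial_sG\\
&\ge h(S|F)+\mu\big(h_*-h(S)\big)+(1-\mu)\big(h(F|S)-h_*+\log(2/\tau)\big)+\tfrac12H_2(\mu).
\end{align*}
The expectations are well defined, because these estimates bound $\log\partial_sG$ below by an integrable function. Rearranging,
\begin{equation}\label{oned}
\mu I(S;F)\ge\tfrac12H_2(\mu)+(1-\mu)\big[h(S|F)+h(F|S)-\log(\pi e\tau)\big].
\end{equation}

{\bf General dimension:} Write $S$ and $F$ in $2m$ real coordinates, and let $Q_i=(Q,S_{<i},F_{>i})$. Given $Q_i$, the only factor of the density that links $s_{\ge i}$ with $f_{\le i}$ is $e^{-(f_i-s_i)^2/\tau}$. Hence $S_{>i}\to S_i\to F_i\to F_{<i}$ is a Markov chain given $Q_i$. Integrating out $s_{>i}$ and $f_{<i}$ preserves the positivity and boundedness of both factors and the continuity of the first. So \eqref{oned} applies to $(S_i,F_i)$ given $Q_i$. By the Markov property and the chain rule,
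\begin{align*}
\sum_i h(S_i|F_i,Q_i)&=\sum_i h(S_i|S_{<i},F,Q)=h(S|F,Q),\\
\sum_i h(F_i|S_i,Q_i)&=\sum_i h(F_i|F_{>i},S,Q)=h(F|S,Q),\\
\sum_i I(S_i;F_i|Q_i)&\le\sum_i I(S_i;F|S_{<i},Q)=I(S;F|Q).
\end{align*}
In particular, all the one-dimensional entropies are finite. Summing \eqref{oned} over $i$ proves \eqref{epi}.

\begin{thebibliography}{99}
\bibitem{Chang} W. Chang, S.-Y. Chung, and Y. H. Lee, ``Capacity bounds for alternating two-path relay channels,'' in {\em Proc. Allerton Conf.}, 2007.
\bibitem{HC} S.-N. Hong and G. Caire, ``Full-duplex relaying with half-duplex relays,'' arXiv:1311.6247.
\bibitem{HMHC} S.-N. Hong, I. Mari\'c, D. Hui, and G. Caire, ``On the achievable rates of multihop virtual full-duplex relay channels,'' arXiv:1501.06440.
\bibitem{Kolte} R. Kolte, A. \"Ozg\"ur, and A. El Gamal, ``Capacity approximations for Gaussian relay networks,'' arXiv:1407.3841.
\bibitem{Muthu} B. Muthuramalingam, S. Bhashyam, and A. Thangaraj, ``A decode and forward protocol for two-stage Gaussian relay networks,'' {\em IEEE Trans. Commun.}, vol. 60, no. 1, 2012.
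\bibitem{Sam} R. S. Sam, ``General compute and forward for virtual full duplex relaying,'' M.Tech. thesis, IIT Madras, 2018.
\bibitem{NG} B. Nazer and M. Gastpar, ``Compute-and-forward: Harnessing interference through structured codes,'' arXiv:0908.2119.
\bibitem{Nam} W. Nam, S.-Y. Chung, and Y. H. Lee, ``Nested lattice codes for Gaussian relay networks with interference,'' arXiv:0902.2436.
\bibitem{ZG} J. Zhu and M. Gastpar, ``Gaussian multiple access via compute-and-forward,'' arXiv:1407.8463.
\bibitem{PZEK} T. Philosof, R. Zamir, U. Erez, and A. Khisti, ``Lattice strategies for the dirty multiple access channel,'' arXiv:0904.1892.
\bibitem{Mohajer} S. Mohajer, S. N. Diggavi, C. Fragouli, and D. N. C. Tse, ``Approximate capacity of a class of Gaussian interference-relay networks,'' {\em IEEE Trans. Inf. Theory}, vol. 57, no. 5, 2011.
\bibitem{Cao} Y. Cao and B. Chen, ``Capacity bounds for two-hop interference networks,'' arXiv:0910.1532.
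\bibitem{Song} Y. Song and N. Devroye, ``Structured interference-mitigation in two-hop networks,'' arXiv:1102.0964.
\bibitem{Courtade} T. A. Courtade, ``A strong entropy power inequality,'' {\em IEEE Trans. Inf. Theory}, vol. 64, no. 4, 2018.
\bibitem{Rioul} O. Rioul, ``Yet another proof of the entropy power inequality,'' arXiv:1606.05969.
\bibitem{PW} Y. Polyanskiy and Y. Wu, ``Wasserstein continuity of entropy and outer bounds for interference channels,'' {\em IEEE Trans. Inf. Theory}, vol. 62, no. 7, 2016.
\bibitem{OE} O. Ordentlich and U. Erez, ``A simple proof for the existence of `good' pairs of nested lattices,'' arXiv:1209.5083.
\bibitem{ESZ} U. Erez, S. Shamai, and R. Zamir, ``Capacity and lattice strategies for canceling known interference,'' {\em IEEE Trans. Inf. Theory}, vol. 51, no. 11, 2005.
\bibitem{GSV} D. Guo, S. Shamai, and S. Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' {\em IEEE Trans. Inf. Theory}, vol. 51, no. 4, 2005.
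\bibitem{Tal} M. Talagrand, ``Transportation cost for Gaussian and other product measures,'' {\em Geom. Funct. Anal.}, vol. 6, no. 3, 1996.
\end{thebibliography}

\end{document}
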